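\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Diff}{{\rm Diff}_{\partial}}
\newcommand{\Emb}{{\rm Emb}_{\partial}}
\newcommand{\Top}{{\rm Top}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Isolated singularities with $m<2n$]{Global classification of isolated singularities in dimensions $(m,n)$ with $m<2n$ and $m-n\neq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the closed $m$-manifolds which map to a closed $n$-manifold with finitely many critical points, when $3\leq n<m<2n$ and $m-n\neq 4$. Nothing is assumed about the critical points or the fundamental groups. The least number of critical points, when finite, is at most one, except in dimensions $(4,3)$, $(8,5)$ and $(16,9)$. There it equals the Euler characteristic whenever the latter is non-zero. We also correct the known list of manifolds in dimensions $(8,5)$, and we show that a last critical point cannot always be traded for an exotic sphere. The proofs combine cell-like sets, embedding calculus and engulfing.
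\end{abstract}

\subjclass{57R45, 58K05, 57R40, 57R70}

\maketitle

\section{Introduction and statements}

For closed connected smooth manifolds $M^m$ and $N^n$, let $\varphi(M,N)$ be the least number of critical points, possibly degenerate, of a smooth map $M\to N$. Church and Timourian \cite{CT1} asked when this number is finite and what its value is.

Andrica and Funar \cite{AF} treated the codimensions $m-n\leq 2$, and codimension $3$ for \emph{cone-like} critical points, meaning those with a cone neighborhood in their fiber. Outside a few dimensions a finite $\varphi$ is then $0$ or $1$. Funar, Pintea and Zhang \cite{FPZ} found arbitrarily large values in dimensions $(4,3)$, $(8,5)$ and $(16,9)$. We call these three pairs \emph{exceptional}. In \cite{F1} Funar studied arbitrary critical points in codimension $3$ for $n\geq 5$, and gave a structure theorem for the first two exceptional pairs. He computed $\varphi$ for $(4,3)$, and for $(8,5)$ under hypotheses on $\pi_1$ which he conjectured to be unnecessary.

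The closest later work is \cite{F2}. It deals with the non-exceptional pairs with $m\leq 2n-1$, assuming that all critical points are cone-like. This is a real restriction in codimension at least $3$ (see \cite{Tak,F1}), and Problem 3.1 of \cite{F2} asks whether it affects $\varphi$. For $m\geq 2n$ new non-fibered examples appear \cite{FP}.

Here we allow all isolated critical points and we include the exceptional pairs. Throughout the paper we assume that
\begin{equation}\label{range}
3\leq n<m\leq 2n-1,\qquad q=m-n\neq 4 .
\end{equation}
Our first result is local.

\begin{theorem}\label{local}
Let $x$ be an isolated critical point of a smooth map $f:M^m\to N^n$.
\begin{enumerate}
\item If $x$ is an isolated point of its fiber, then $(m,n)$ is exceptional.
\item Otherwise $f$ can be changed, inside an arbitrarily small ball around $x$, into a smooth map with at most one critical point in that ball, at which it is locally topologically equivalent to a projection.
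\end{enumerate}
\end{theorem}

The first case leads to the following kind of Montgomery--Samelson fibration.

\begin{definition}
A smooth map $M^{2k}\to Q^{k+1}$ is a \emph{pinched bundle} if its critical set is finite and non-empty, each critical point is a whole fiber, and the regular fibers are homotopy $(k-1)$-spheres.
\end{definition}

For $k\in\{2,4,8\}$ the total spaces of pinched bundles are exactly the following manifolds (see Lemma \ref{caps}). Take a smooth bundle over $Q$ minus $s\geq 1$ open disks, with fiber a homotopy $(k-1)$-sphere and with all boundary components diffeomorphic to $S^{2k-1}$, and cap it off by balls. Our main result is the structure theorem below.

\begin{theorem}\label{structure}
Let $f:M^m\to N^n$ be a smooth map of closed connected manifolds with finitely many critical points. The covering $\widehat N\to N$ defined by $f_*\pi_1(M)$ is finite, and the lift of $f$ is homotopic to a smooth map $\widehat f:M\to\widehat N$ of one of two kinds.
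\begin{enumerate}
\item The map $\widehat f$ is a locally trivial topological fiber bundle and has at most one critical point. If $q\leq 3$, then $M$ is moreover the connected sum of a smooth bundle over $N$ and a homotopy sphere.
\item We have $(m,n)=(2k,k+1)$ with $k\in\{2,4,8\}$, and $\widehat f$ is a pinched bundle.
\end{enumerate}
Thus $\varphi(M,N)$ is finite if and only if $M$ has a map of one of these kinds onto a connected finite covering of $N$.
\end{theorem}

\begin{theorem}\label{compute}
Suppose that $\varphi(M,N)$ is finite. If $(m,n)$ is exceptional and $\chi(M)\neq 0$, then
\[\varphi(M,N)=\chi(M).\]
In all other cases $\varphi(M,N)$ is $0$ or $1$, according as $M$ fibers smoothly over $N$ or not.
\end{theorem}

In particular every pinched bundle realizes $\varphi$. This proves the conjecture stated after Theorem 1.3 of \cite{F1}, together with its analogue for $(16,9)$. The critical points of $\widehat f$ are cone-like, so in the range \eqref{range} the equality of $\varphi$ with its cone-like variant, asked for in \cite[Problem 3.1]{F2}, also holds.

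In dimensions $(8,5)$ the classification can be made arithmetic. For $l\geq1$ let $e=(1,\dots,1,-1,\dots,-1)\in\Z^{2l}$ have $l$ entries of each sign, and put
\[\Lambda_l=\Big\{a\in\Z^{2l}:\ \sum a_i=0\Big\}\Big/\Z e,\qquad a\cdot b=\sum e_ia_ib_i .\]
Call $\kappa\in\Z^{2l}$ \emph{admissible} if $\sum\kappa_i=0$ and $\kappa_i^2\equiv 1 \pmod{224}$ for all $i$.

\begin{theorem}\label{eight}
Let $M^8$ and $N^5$ be orientable, with $\chi(M)\neq 0$. Then $\varphi(M,N)$ is finite if and only if $M$ is the fiber sum of a linear $S^3$-bundle over a connected finite covering of $N$ and a pinched bundle $Y^8\to S^5$.

A closed connected $Y^8$ is a pinched bundle over $S^5$ if and only if it is $3$-connected and, for some orientation and some $l$, there is an isometry $H^4(Y)\cong\Lambda_l$ sending $p_1(Y)$ to $2\kappa$ with $\kappa$ admissible.
\end{theorem}

\begin{corollary}\label{sphbundles}
Let $Y_a$ be the linear $S^4$-bundle over $S^4$ with class $a\in\pi_3(SO(5))\cong\Z$. Then $\varphi(Y_a,S^5)=4$ if $a$ lies in $\{0,\pm2\}$ both modulo $7$ and modulo $16$. Otherwise $\varphi(Y_a,S^5)=\infty$.
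\end{corollary}

\begin{remark}
For $N=S^5$ the fiber sums in \cite[Theorem 1.2]{F1} all have $p_1=0$, so $Y_2$ is missing from that list. The reason is that an $S^3$-bundle over $S^4$ with total space $S^7$ is not determined by its Euler number.
\end{remark}

The last sentence of Theorem \ref{structure}(1) does not extend to high codimension.

\begin{theorem}\label{nonsmooth}
Let $q\geq 6$ be even and let $m>2q$ be divisible by $4$. There are closed manifolds $M^m$ and $N^{m-q}$ with $\varphi(M,N)=1$, attained by a map with one cone-like critical point, such that no manifold homeomorphic to $M$ fibers smoothly over $N$.
\end{theorem}

\begin{remark}
This contradicts the assertion in \cite[Theorem 1.1 and Proposition 2.2]{F2} that some $M\#\Sigma$ fibers smoothly. The argument there uses its Lemma 2.6, where $(x,y)\mapsto(x,f(x,y))$ is taken to be a local diffeomorphism for every submersion $f$; it need not be one. We use no result of \cite{F1} or \cite{F2} in our proofs. Statement numbers refer to the arXiv versions of these papers.
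\end{remark}

\begin{remark}
We do not settle codimension $4$. The hypothesis $q\neq 4$ is needed in Proposition \ref{localize}, where for $q\geq 5$ a $2$-complex is engulfed in a $q$-manifold.
\end{remark}

The paper is organized as follows. Section 2 proves Theorem \ref{local}. The nested neighborhoods and the vanishing compactum used there come from \cite{CT2,King,F1}, and the connectivity estimate goes back to Milnor \cite[\S 11]{Mil3}. We show that the vanishing compactum is cell-like. The main step is then to compress the local monodromy into a disk of the fiber. For a compact contractible fiber this follows from the Alexander trick of Galatius and Randal-Williams \cite{GRW3}, which Krannich and Kupers \cite{KK1} extended to dimension $5$. We follow the method of the first proof in \cite{GRW3}. Since no contractible fiber is available at a wild critical point, we apply it to the open complement of a cell-like set, and finish by engulfing. Section 3 merges critical points and proves Theorem \ref{structure}. Section 4 proves the remaining statements.

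\vspace{0.2cm}

\emph{Proviso}. For $q=3$ we use the Poincar\'e Conjecture, proved by Perelman.

\section{Local structure of isolated singularities}

\subsection{Balls and blocks}

Corners are rounded when convenient. By a \emph{disk} we mean a standard smooth disk. A \emph{ball} is a compact smooth $m$-manifold which embeds in $\R^m$ and has boundary diffeomorphic to $S^{m-1}$. We use two classical facts.
\begin{enumerate}
\item[(B1)] If $B$ is a ball and $b\in\inte B$, then $B\setminus\{b\}$ is diffeomorphic to $\partial B\times(0,1]$, compatibly with any given collar near $\partial B$ (see \cite{Maz,Mor}).
\item[(B2)] A compact contractible smooth $m$-manifold is a disk if $m\geq 6$ and its boundary is simply connected, or if $m=5$ and its boundary is diffeomorphic to $S^4$ (see \cite[\S 9]{Mil2}).
\end{enumerate}
So balls and disks can differ only for $m=4$.

\begin{lemma}\label{flat}
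Let $r:U\to[0,\infty)$ and $v:U\to\R^n$ be continuous on a manifold $U$ and smooth off a point $x$, with $r^{-1}(0)=\{x\}$. For every $\varepsilon>0$ there is a smooth non-decreasing function $\mu$ on $[0,\infty)$, vanishing only at $0$ and equal to $1$ on $[\varepsilon,\infty)$, such that $\mu(r)v$ is smooth.
\end{lemma}
\begin{proof}
Choose smooth non-decreasing functions $\beta_j$ equal to $0$ near $0$ and to $1$ on $[\varepsilon/j,\infty)$. Each $\beta_j(r)v$ is smooth. If the numbers $c_j>0$ have sum $1$ and decrease fast enough, then $\mu=\sum c_j\beta_j$ and $\sum c_j\beta_j(r)v$ converge with all derivatives on compact sets.
\end{proof}

Suppose that near $x$ there are cone coordinates $(\sigma,r)$, smooth off $x$, in which a map reads $rP(\sigma)$ with $P$ smooth. By the lemma the map becomes smooth after composition with $(\sigma,r)\mapsto(\sigma,\mu(r)r)$. This is a homeomorphism, and a diffeomorphism off $x$. We call the operation \emph{flattening}.

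\begin{definition}
A \emph{block} of $f$ over a disk $D^n\subset N$ is a compact connected $m$-dimensional submanifold with corners $X\subset f^{-1}(D)$ whose boundary contains no critical point and is the union of two faces meeting along the corners. These are $\partial_vX=X\cap f^{-1}(\partial D)$ and a face $\partial_hX$, possibly empty, on which $f$ is a submersion to $D$.
\end{definition}

By Ehresmann's theorem $\partial_vX\to\partial D$ is a smooth bundle. Its compact fiber $F^q$ is called the fiber of the block. The boundary of this bundle is trivialized, because $\partial_hX\cong\partial F\times D$. The bundle is therefore classified by its \emph{monodromy}
\[\gamma(X)\in\pi_{n-2}(\Diff(F)),\]
where $\Diff$ denotes the diffeomorphisms equal to the identity near the boundary. If $O\subset F$ is open and contains $\partial F$, we write $\Emb(O,F)$ for the space of smooth embeddings equal to the inclusion near $\partial F$, based at the inclusion.

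\subsection{The vanishing compactum}

Let $x$ be an isolated critical point. We work in charts where $x$ is the only critical point and $f(x)=0$, and we put $V=f^{-1}(0)$.

Choose inductively, for $t=0,1,\dots$, round disks $B_t$ centered at $x$ and $D_t$ centered at $0$, with radii decreasing to zero, as follows. The sphere $\partial B_t$ is transverse to $V\setminus\{x\}$, which Sard's theorem allows. The disk $D_t$ is so small that $f|_{\partial B_t}$ is a submersion over $D_t$. If $X_t$ is the component of $x$ in $B_t\cap f^{-1}(D_t)$, then $B_{t+1}\subset\inte X_t$. Each $X_t$ is a block, with $\partial_hX_t=X_t\cap\partial B_t$. Put $V_0=V\cap X_0$.

The faces $\partial_hX_t$ are disjoint and locally finite in $X_0\setminus\{x\}$. A partition of unity thus gives a connection for the submersion $f|_{X_0\setminus\{x\}}$ which is tangent to all of them. Paths in $D_0\setminus\{0\}$ have complete horizontal lifts, by properness. A lift of a path in $D_t$ cannot enter or leave $X_t$.

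Transport $\partial_vX_t$ outwards along the rays. This gives a sub-bundle $E_t$ of $E_0=\partial_vX_0\to S^{n-1}$, with $E_{t+1}\subset\inte E_t$. Let $E_{t,u}$ be its fiber over $u$. Fix $u_0\in S^{n-1}$ and set
\[F_t=E_{t,u_0},\qquad A=\bigcap_t F_t .\]
The set $A$ is the \emph{vanishing compactum}.

The ray of direction $u$ can also be lifted from any point of $V_0\setminus\{x\}$. This defines open embeddings $\iota_u:V_0\setminus\{x\}\to E_{0,u}$ depending smoothly on $u$. The inward trajectory of a point of $\bigcap_tE_{t,u}$ converges to $x$. That of any other point of $E_{0,u}$ avoids some $X_t$, so it reaches $V_0\setminus\{x\}$. Hence the image of $\iota_u$ is the complement of $\bigcap_t E_{t,u}$. We identify $V_0\setminus\{x\}$ with $F_0\setminus A$ by means of $\iota_{u_0}$.

\begin{lemma}\label{connect}
The inclusion $X_t\setminus V\to X_t$ is $(n-1)$-connected, and $F_t$ is connected.
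\end{lemma}
\begin{proof}
A singular disk of dimension less than $n$ can be pushed off $x$, and then off the codimension $n$ submanifold $V\setminus\{x\}$. In particular $X_t\setminus V$ is connected. It is a bundle with fiber $F_t$ over the simply connected base $D_t\setminus\{0\}$.
\end{proof}

We call $x$ a \emph{pinch point} if it is isolated in $V$. The next lemma is classical (compare \cite{Tim}).

\begin{lemma}\label{pinch}
Let $x$ be a pinch point and take $B_0$ with $V\cap B_0=\{x\}$. Then $(m,n)=(2k,k+1)$ with $k\in\{2,4,8\}$, the fiber $F_0$ is a homotopy $(k-1)$-sphere, and $X_0$ is a ball.
\end{lemma}
\begin{proof}
Here $\partial_hX_0$ is empty, and radial transport identifies $X_0$ with the cone on $E_0$. Small cones and small round disks around $x$ can be nested alternately. Removing $x$ from them shows that $E_0\simeq S^{m-1}$.

By the homotopy sequence of $E_0\to S^{n-1}$, the closed orientable manifold $F_0$ is $(n-3)$-connected and $\pi_{n-2}(F_0)\cong H_{n-2}(F_0)\cong\Z$. Hence $q\in\{n-2,n-1\}$. If $q=n-1$, duality gives $H^1(F_0)\neq0$. Then $n=3$ and $F_0$ is a closed surface with fundamental group $\Z$, which is absurd. So $q=n-2$ and $F_0$ is a homotopy sphere.

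The Gysin sequence shows that $E_0\to S^k$ has Euler number $\pm1$, hence Hopf invariant $\pm1$. By \cite{Ad}, $k\in\{2,4,8\}$. For $k=2$ it follows that $E_0=S^3$, and $X_0$ lies in a chart. For $k=4,8$ apply (B2).
\end{proof}

\begin{lemma}\label{celllike}
Suppose that $x$ is not a pinch point. After passing to a subsequence and renumbering, the following hold.
\begin{enumerate}
\item Every $F_t$ has non-empty boundary, and every inclusion $F_{t+1}\to F_t$ is null-homotopic.
\item We have $\pi_1(F_0)\cong\pi_1(X_0)$, and $H^j(X_0)=0$ for $j\geq q$.
\item The class $\gamma_t=\gamma(X_t)\in\pi_{n-2}(\Diff(F_t))$ maps to $\gamma_0$ under extension by the identity, and to zero in $\pi_{n-2}(\Emb(F_t\setminus A,F_t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F_t$ is closed, then $F_t=F_0$ by connectedness. If this happened for infinitely many $t$, then $V_0\setminus\{x\}=F_0\setminus A$ would be empty. So we may assume that $\partial F_t\neq\emptyset$ for all $t$.

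The face $\partial_hX_t$ now provides a section of $X_t\setminus V\to D_t\setminus\{0\}$. Together with Lemma \ref{connect}, this shows that the inclusion of a regular fiber in $X_t$ is injective on $\pi_i$ for $1\leq i\leq n-2$, and bijective on $\pi_1$. Up to transport, $F_{t+1}\to F_t$ is the inclusion of the fibers of $X_{t+1}$ and $X_t$ over one regular value. Since $X_{t+1}\to X_t$ factors through $B_{t+1}$, the map $F_{t+1}\to F_t$ is zero on $\pi_i$ for $1\leq i\leq n-2$. Each $F_t$ has the homotopy type of a complex of dimension at most $q-1\leq n-2$. Induction over skeleta shows that any composite of $q$ consecutive inclusions is null-homotopic. Pass to the corresponding subsequence.

(2) The first claim was just proved. The preimages in $X_0$ of round disks around $0$ are deformation retracts of $X_0$, and their intersection is $V_0$. Thus $H^*(X_0)=\check H^*(V_0)$. The space $V_0$ is the one-point compactification $F_0/A$ of $F_0\setminus A$, and by (1) the set $A$ has the \v Cech cohomology of a point. Hence $H^*(X_0)\cong H^*(F_0)$, which vanishes in degrees $\geq q$.

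(3) The maps $\iota_u$ trivialize $E_0\setminus\inte E_t$. On its boundary they give the trivializations which extend over $D_0$ and $D_t$. This proves the first claim.

Let $c:D^{n-1}\to S^{n-1}$ collapse the boundary to $u_0$. Trivialize $c^*E_t$ by diffeomorphisms $\psi_v:E_{t,c(v)}\to F_t$ such that $\psi_v\iota_{c(v)}$ is the inclusion near $\partial F_t$, and $\psi_v$ is the identity at the base point of $S^{n-2}$. The family $(\psi_v)_{v\in S^{n-2}}$ represents $\gamma_t$. The embeddings $\psi_v\iota_{c(v)}$, for $v\in D^{n-1}$, form a null-homotopy of its restriction to $F_t\setminus A$.
\end{proof}

\subsection{Embedding calculus and cell-like sets}

Let $F$ be a compact connected manifold of dimension $q\geq 3$ with non-empty boundary. For open sets $O\supset\partial F$, embedding calculus gives a tower of based spaces
\[\Emb(O,F)\to\cdots\to T_\nu(O)\to T_{\nu-1}(O)\to\cdots\to T_0(O)\simeq *,\]
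natural under restriction. Let $Z(O)\subset O^\nu$ consist of the tuples with two equal entries or with an entry in $\partial F$. The quotient of $O^\nu\setminus Z(O)$ by the symmetric group is denoted $C(O)$. We need two theorems.
\begin{enumerate}
\item[(E1)] For $\nu\geq1$ there is a fibration over $C(F)$ with a preferred section and the following property. The homotopy fiber $L_\nu(O)$ of $T_\nu(O)\to T_{\nu-1}(O)$ is weakly equivalent, naturally in $O$, to the space of sections over $C(O)$ which agree with the preferred one near $Z(O)$ (see \cite[\S\S 8--10]{W1}).
\item[(E2)] If $O$ is built from a collar of $\partial F$ by handles of index at most $q-3$, then $\Emb(O,F)\to T_\nu(O)$ is $(\nu+4-q)$-connected (see \cite[2.5 and 5.1]{GW} and \cite{GK}).
\end{enumerate}

\begin{lemma}\label{calculus}
Let $A\subset\inte F$ be the intersection of a sequence of compact connected $q$-dimensional submanifolds, each contained in the interior of the previous one and null-homotopic in it. Let $a\in A$, $U=F\setminus\{a\}$ and $W=F\setminus A$. Then $\pi_j(T_\nu(U))\to\pi_j(T_\nu(W))$ is injective for all $\nu$ and all $j\geq2$.
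\end{lemma}
\begin{proof}
For every local system on $F$, the restriction $\check H^*(A)\to H^*(\{a\})$ is an isomorphism, since the inclusions in the sequence factor through a point up to homotopy. By Poincar\'e--Lefschetz duality $H_*(F,W)\to H_*(F,U)$ is an isomorphism for every such system. Hence so is $H_*(W)\to H_*(U)$. Apply the K\"unneth formula to the preimages in the universal cover $\widetilde F$. It shows that
\begin{equation}\label{strata}
W^r\times(\partial F)^s\longrightarrow U^r\times(\partial F)^s
\end{equation}
is a homology isomorphism for all local systems pulled back from $F^{r+s}$.

Fix $\nu\geq1$ and let $O$ be $W$ or $U$. The set $Z(O)$ is the finite union of the subpolyhedra $\{y_i=y_{i'}\}$ and $\{y_i\in\partial F\}$. Every intersection of these is a copy of some $O^r\times(\partial F)^s$, embedded by a partial diagonal $F^{r+s}\to F^\nu$. By \eqref{strata}, Mayer--Vietoris and the five lemma,
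\begin{equation}\label{pairs}
H_*(W^\nu,Z(W))\longrightarrow H_*(U^\nu,Z(U))
\end{equation}
is an isomorphism with coefficients in $\Z[\pi_1(F)^\nu]$.

Choose regular neighborhoods of $Z(W)$ in $W^\nu$ and of $Z(U)$ in $U^\nu$, invariant under permutations, the first contained in the second. Let $R(O)\subset C(O)$ be their traces. Regular neighborhoods are cofinal and give homotopy equivalent pairs. So by (E1), $L_\nu(O)$ is the space of sections over $C(O)$ which are fixed on $R(O)$.

As $q\geq3$, the universal cover of $C(F)$ is the complement in $\widetilde F^\nu$ of the preimage of $Z(F)$. Excision and \eqref{pairs} therefore show that
\[(C(W),R(W))\longrightarrow(C(U),R(U))\]
is a homology isomorphism with coefficients in $\Z[\pi_1(C(F))]$. Its relative chain complex is free, bounded below and acyclic, hence contractible. So its relative cohomology vanishes for every local system on $C(F)$.

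Consider an element of $\pi_j$ of the homotopy fiber of $L_\nu(U)\to L_\nu(W)$. The obstructions to its triviality lie in these relative groups $H^i$, with coefficients in $\pi_{i+j}$ of the fibers in (E1), based at the preferred section. For $j\geq 2$ these coefficients are local systems of abelian groups on $C(F)$. So the element is trivial. By induction on $\nu$, the homotopy fiber of $T_\nu(U)\to T_\nu(W)$ has trivial $\pi_j$ for all $j\geq2$. The lemma follows.
\end{proof}

\subsection{Compressing the monodromy into a disk}

\begin{proposition}\label{localize}
Let $x$ and the blocks $X_t$ be as in Lemma \ref{celllike}. If $q\leq3$, then $\gamma_0=0$. If $q\geq5$, then $\gamma_0$ comes from $\pi_{n-2}(\Diff(\Delta))$ for some $q$-disk $\Delta\subset\inte F_0$.
\end{proposition}
\begin{proof}
For $q\leq2$ the components of $\Diff(F_0)$ are contractible (see \cite{ES} for $q=2$), and $n-2\geq1$.

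Let $q=3$. The fibers are orientable, being framed submanifolds of a chart. By Kneser's theorem there are finitely many disjoint spheres in $\inte F_1$ such that cutting along them and capping off gives irreducible manifolds. Each sphere is null-homotopic in $F_0$. It thus bounds a compact contractible submanifold there \cite[Proposition 3.10]{H3}, which is a disk by the Poincar\'e Conjecture. Since $\partial F_0\neq\emptyset$, any two of these disks are disjoint or nested. Looking at the maximal ones, we see that their union $G$ with $F_1$ is one of the capped pieces. So $G$ is orientable and irreducible, with non-empty boundary. By \cite{H1,H2} the components of $\Diff(G)$ are contractible. As $F_1\subset G\subset F_0$, the image $\gamma_0$ of $\gamma_1$ is zero.

Let $q\geq5$, so that $n-2\geq4$. Triangulate $F_0$ smoothly with $F_1,\dots,F_q$ as subcomplexes. Put $F=F_q$. After subdividing, let $P$ be the $2$-skeleton of the complement in $F$ of a thin open collar of $\partial F$, and arrange that some $a\in A$ is a vertex of $P$.

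We use the engulfing lemma of McMillan and Zeeman (see \cite{MZ} and \cite[Lemma 1]{McM}): in an increasing chain of $q$ compact PL $q$-manifolds, each null-homotopic in the next, every compact polyhedron of codimension at least $3$ in the interior of the first lies in a PL cell in the last. Since $2\leq q-3$, the complex $P$ lies in a PL cell in $F_1$. This cell has an open neighborhood in $F_0$ homeomorphic to $\R^q$, hence diffeomorphic to $\R^q$ by \cite{St}. So there is a disk $\Delta\subset\inte F_0$ which contains a smooth regular neighborhood $K\subset\inte F$ of $P$.

By Lemma \ref{celllike}(3), $\gamma_q$ maps to zero in $\pi_{n-2}(T_\nu(F\setminus A))$ for every $\nu$. By Lemma \ref{calculus} it maps to zero in $\pi_{n-2}(T_\nu(F\setminus\{a\}))$, and hence in $\pi_{n-2}(T_\nu(F\setminus K))$. Now $F\setminus K$ is built from a collar of $\partial F$ by the handles dual to the simplices of dimension at least $3$. These have index at most $q-3$. Taking $\nu$ large in (E2), we find that $\gamma_q$ maps to zero in $\pi_{n-2}(\Emb(F\setminus K,F))$. Isotopy extension gives a homotopy fiber sequence
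\[\Diff(K)\longrightarrow\Diff(F)\longrightarrow\Emb(F\setminus K,F).\]
So $\gamma_q$ comes from $\Diff(K)$, and $\gamma_0$ comes from $\Diff(\Delta)$.
\end{proof}

\subsection{Cone models and proof of Theorem \ref{local}}

For $g\in\pi_{n-2}(\Diff(D^q))$, let $E_g\to S^{n-1}$ be the corresponding $D^q$-bundle, trivialized near its boundary. The subset $\{|z|\leq|y|\}$ of $\R^q\times\R^n$ is the open cone on $D^q\times S^{n-1}$. Replace it by the open cone on $E_g$. The result $R_g$ is the open cone on a closed smooth manifold $\Sigma_g$; we denote its vertex by $o$.

The projection $(z,y)\mapsto y$ and the cone on $E_g\to S^{n-1}$ define a map $\pi_g:R_g\to\R^n$. It is homogeneous of degree one and is a submersion off $o$. Let $X_g\subset R_g$ be the part which replaces $\{|z|\leq2,\ |y|\leq1\}$. Its vertical boundary is a disk bundle with monodromy $g$.

By Alexander's trick $E_g$ is topologically trivial relative to its boundary. So there is a homogeneous homeomorphism $R_g\cong\R^q\times\R^n$ over $\R^n$ which is the identity outside the modified cone. In particular $\Sigma_g$ is a homotopy sphere. For $q\leq3$ the group $\Diff(D^q)$ is contractible, so $g=0$ and $R_g=\R^m$.

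\begin{definition}
A point $b\in M$ is \emph{of disk type} for $f$ if, in some chart of $N$, we have $f=\pi_g\circ h$ for a germ of homeomorphism $h:(M,b)\to(R_g,o)$ which is a diffeomorphism off $b$.
\end{definition}

At such a point $f$ is locally topologically equivalent to a projection.

\begin{proposition}\label{replace}
Let $X$ be a block over $D$ whose fiber $F$ is connected with non-empty boundary. Suppose that:
\begin{enumerate}
\item $\pi_1(F)\to\pi_1(X)$ is bijective, and $H^j(X)=0$ for $j\geq q$;
\item $\gamma(X)$ comes from a class $g\in\pi_{n-2}(\Diff(\Delta))$, for a disk $\Delta\subset\inte F$;
\item $X$ lies in the interior of a ball $B\subset M$, and $B\setminus X$ contains no critical point.
\end{enumerate}
Then there is a smooth map $f'$, equal to $f$ outside $B$ and with $f'(B)\subset f(B)$, which is a submersion on $B$ off one point. That point is of disk type and maps to the center of $D$.
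\end{proposition}
\begin{proof}
Put $X'=\big((F\setminus\inte\Delta)\times D\big)\cup X_g$. It is smooth off $o$, and homeomorphic to $F\times D$ over $D$. By (2) there is a diffeomorphism $\partial X\cong\partial X'$ over $D$. By Ehresmann's theorem it extends to collars, compatibly with the maps to $N$. Put $Y=B\setminus\inte X$ and $B'=Y\cup X'$. We get a map $f'':B'\to N$ which equals $f$ on $Y$ and is a smooth submersion off $o$. We claim that
\begin{equation}\label{punct}
B'\setminus\{o\}\ \text{ is diffeomorphic to }\ \partial B\times(0,1].
\end{equation}

If $m=4$, then $F$ is an interval and $X'$ is a disk. So $X$ is a ball. We may then take $B$ to be the union of $X$ and a thin collar, which makes $B'$ a disk.

Let $m\geq5$. We show that $B'$ is contractible. The manifold $F\times D$ has a spine of codimension at least $3$, so $\partial X\cong\partial(F\times D)$ is connected with fundamental group $\pi_1(F)$. Using (1), both $\partial X\to X$ and $\partial X\to X'$ are isomorphisms on $\pi_1$. Van Kampen's theorem gives $\pi_1(B')\cong\pi_1(Y)\cong\pi_1(B)=1$.

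By excision and duality, $H_i(B,Y)\cong H^{m-i}(X)$ and $H_i(B',Y)\cong H^{m-i}(F)$. Both vanish for $i\leq n$. Hence $H_i(B')\cong H_i(Y)\cong H_i(B)=0$ for $0<i\leq n-1$. Since $n-1\geq\lfloor m/2\rfloor$, Poincar\'e duality in $B'\cup D^m$ shows that $B'$ is acyclic, and so contractible. If $q\leq3$, then $B'$ is smooth and (B2) gives \eqref{punct}. If $q\geq5$, the complement of an open cone around $o$ is a simply connected $h$-cobordism of dimension $m\geq11$. It is a product, and \eqref{punct} follows.

By (B1) and \eqref{punct} there is a homeomorphism $h:B\to B'$, equal to the identity near $\partial B$, which is a diffeomorphism off $h^{-1}(o)$. Define $f'$ on $B$ by flattening $f''\circ h$ at $h^{-1}(o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Part (1) is contained in Lemma \ref{pinch}. For (2), apply Proposition \ref{replace} to the block $X_0$ and a round disk slightly larger than $B_0$. Its hypotheses hold by Lemma \ref{celllike} and Proposition \ref{localize}.
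\end{proof}

\section{Proof of the structure Theorem \ref{structure}}

Each modification below takes place on a set whose images, before and after, lie in one disk of the target. It therefore preserves the homotopy class of the map.

\subsection{Reduction to connected fibers}

Let $S$ be the finite set of critical values of $f$. Over $N\setminus S$ the map is a bundle with compact fiber. As in Lemma \ref{connect}, the manifolds $M\setminus f^{-1}(S)$ and $N\setminus S$ are connected and have the same fundamental groups as $M$ and $N$. So the index of $f_*\pi_1(M)$ is the number of components of the fiber, which is finite. We replace $f$ by its lift to $\widehat N$. The regular fibers are now connected, and the same argument shows that they stay so after each modification.

Next we make the critical values distinct. In charts around a critical point, replace $f$ by $f+\beta v$, where $\beta$ is a bump function equal to $1$ near that point and $v$ is a small vector. This translates the germ and creates no new critical point.

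Finally we apply the construction in the proof of Theorem \ref{local}(2) wherever possible. Now every critical point is a pinch point or is of disk type, and the critical values are still distinct.

\subsection{Merging points of disk type}

A point of disk type lies in small blocks which are copies of $X_g$. They are balls: for $q\leq3$ they have standard boundary and lie in a chart, and for $q\geq5$ we use (B2).

\begin{lemma}\label{merge}
Two points of disk type can be replaced by one, without changing $f$ near the other critical fibers.
\end{lemma}
\begin{proof}
Let $X'$ and $X''$ be such blocks around the two points, over small disjoint disks $D'$ and $D''$. Join these disks by a thin band $[0,1]\times D^{n-1}$, so that the union is a disk $D$ containing no other critical value.

Over the band $f$ is a product with closed connected fiber $\widehat F$. Near its two ends, $X'$ and $X''$ are given by families of embeddings $D^q\to\widehat F$ with contractible parameter spaces. By the disk theorem these lie in one component of the space of embeddings, after composing one family with a reflection if necessary. So they extend to a family over the whole band.

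The union $X$ of $X'$, $X''$ and this family of disks is a block over $D$ with fiber $D^q$. It is a boundary connected sum of two balls, hence a ball. Proposition \ref{replace} applies to it, with $B$ the union of $X$ and a thin collar.
\end{proof}

So we may assume that there is at most one critical point $y$ of disk type. Near $f(y)$ the map is a topological bundle. Indeed, the preimage of a small disk is the union of a copy of $X_g$ and a smooth bundle. The first is topologically trivial relative to its horizontal boundary, and the trivialization of that boundary extends over the second.

If there is no pinch point, we have reached case (1) of the theorem. If moreover $q\leq3$, then replacing the ball around $y$ by $D^q\times D^n$ gives a smooth bundle. The manifold $M$ is the connected sum of this bundle and a homotopy sphere.

\subsection{Pinched bundles and end of proof of Theorem \ref{structure}}

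\begin{lemma}\label{caps}
Let $k\in\{2,4,8\}$. A closed manifold $M^{2k}$ is a pinched bundle over $Q^{k+1}$ with $s$ critical points if and only if it is the union of $s\geq 1$ disjoint balls and a smooth bundle over $Q$ minus $s$ open disks, with fiber a homotopy $(k-1)$-sphere, glued along their boundaries.
\end{lemma}
\begin{proof}
Necessity follows from Lemma \ref{pinch}. Conversely, by (B1) each ball is a cone on its boundary, smoothly off the vertex. Extend the projection conically and flatten.
\end{proof}

Suppose now that $f$ has a pinch point $x$. By Lemma \ref{pinch}, $(m,n)=(2k,k+1)$ is exceptional and the local fiber at $x$ is a homotopy sphere. Being closed, it is the whole regular fiber. Since $f^{-1}(f(x))$ is nowhere dense, a small block $Z'$ around $x$ is the full preimage of a disk $D'$. In particular $f^{-1}(f(x))=\{x\}$. This holds for every pinch point, so it only remains to remove $y$.

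Choose a disk $D$ containing $D'$ and $f(y)$ in its interior, and no further critical value. Put $Z=f^{-1}(D)$. Over the annulus $D\setminus\inte D'$ the map is a topological bundle, so $Z$ is homeomorphic to the ball $Z'$. For $k=4,8$ it is a ball by (B2).

For $k=2$, let $X\subset\inte Z\setminus Z'$ be a small block around $y$. Replacing $X$ by $D^1\times D^3$ turns $Z$ into $Z'$ with a collar attached, which embeds in $\R^4$. By the disk theorem $Z\setminus\inte X$ then embeds in $\partial X\times[0,\infty)$, relative to $\partial X$. Thus $Z$ embeds in the ball $X$ with an open collar attached, hence in $\R^4$. Its boundary is $S^3$, so again $Z$ is a ball.

Replace $f|_Z$ by the flattened cone on $f|_{\partial Z}$, as in Lemma \ref{caps}. The resulting map is a pinched bundle. This proves Theorem \ref{structure}. \qed

\section{Computing $\varphi$ and the proofs of Theorems \ref{compute}, \ref{eight} and \ref{nonsmooth}}

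\subsection{The Euler characteristic}

\begin{proof}[Proof of Theorem \ref{compute}]
Let $M$ be a pinched bundle with $s$ critical points, decomposed as in Lemma \ref{caps}. The bundle has odd-dimensional closed fibers, so its Euler characteristic is zero. So is that of each boundary sphere. Hence $\chi(M)=s>0$. On the other hand $n$ is odd in the exceptional dimensions, so there a topological bundle over $\widehat N$ has $\chi=0$.

Thus case (2) of Theorem \ref{structure} occurs exactly when $(m,n)$ is exceptional and $\chi(M)\neq0$. The modifications of Section 3 preserve the number of pinch points. So in this case every map with finitely many critical points has exactly $\chi(M)$ pinch points, and some map has no other critical point. In all other cases $\varphi\leq1$, and Ehresmann's theorem decides between $0$ and $1$.
\end{proof}

\subsection{Dimensions $(8,5)$}

By the Poincar\'e Conjecture and \cite{H2}, the bundle in Lemma \ref{caps} is now the sphere bundle of a rank $4$ vector bundle $\xi$. Oriented rank $4$ bundles over $S^4$ are classified by the Euler number $e$ and by $\kappa=p_1/2$, subject only to $e\equiv\kappa\pmod 2$. The sphere bundle is a homotopy sphere exactly when $e=\pm1$ (see \cite{Mil1}). It is then diffeomorphic to $S^7$ exactly when $\kappa^2\equiv1\pmod{224}$ (see \cite{EK}).

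\begin{proof}[Proof of Theorem \ref{eight}]
If $\varphi(M,N)$ is finite, then $M$ is a pinched bundle over some $\widehat N$, and $\xi$ is orientable. Let $D\subset\widehat N$ be a disk containing all critical values in its interior. The sphere $\partial D$ bounds $\widehat N\setminus\inte D$, so $e(\xi)$ and $p_1(\xi)$ vanish on it. Hence $\xi$ is trivial over $\partial D$, and $M$ splits as the stated fiber sum. Conversely such a fiber sum is a pinched bundle.

Let $N_0$ be $S^5$ minus $s$ open disks. It has the homotopy type of a wedge of $4$-spheres. Evaluation on the boundary spheres identifies $H^4(N_0)$ with $\{a\in\Z^s:\sum a_i=0\}$. Oriented rank $4$ bundles $\xi$ over $N_0$ correspond to pairs $e,\kappa\in H^4(N_0)$ which agree modulo $2$. All boundary components of the sphere bundle $S(\xi)$ are standard spheres exactly when, after reordering, $s=2l$, $e=(1,\dots,1,-1,\dots,-1)$ and $\kappa$ is admissible.

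Let $Y$ be obtained by capping off such an $S(\xi)$. The space $S(\xi)$ is $2$-connected and its $\pi_3$ is generated by the fiber, which is null-homotopic in a boundary sphere. So $Y$ is $3$-connected. The Gysin sequence gives
\[H^4(Y)=H^4(S(\xi))=H^4(N_0)/\Z e=\Lambda_l .\]
The tangent bundle of $S(\xi)$ is stably the pull-back of $\xi$, so $p_1(Y)=2\kappa$.

To find the intersection form, consider the boundary of the disk bundle $D(\xi)$. It is the union, along $7$-spheres, of $S(\xi)$ and the disk bundles over the components of $\partial N_0$. Its form is the orthogonal sum of the form of $Y$ and the forms $\langle e_i\rangle$. The product of two classes $a,b$ pulled back from $N_0$ is zero, as $H^8(N_0)=0$. Hence $\langle ab,[Y]\rangle+\sum e_ia_ib_i=0$. With the opposite orientation of $Y$ we obtain the form of $\Lambda_l$.

This proves necessity. Conversely, by Wall \cite{Wall} a closed $3$-connected $8$-manifold is determined by its form and $p_1$, up to connected sum with a homotopy sphere. That sphere is absorbed by regluing one cap.
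\end{proof}

\begin{proof}[Proof of Corollary \ref{sphbundles}]
Here $\chi(Y_a)=4$, so $l=2$. We have $p_1(Y_a)=2au$, where $u$ is the pull-back of a generator of $H^4(S^4)$; it is primitive and isotropic. The lattice $\Lambda_2$ is the hyperbolic plane with basis $v=(1,0,-1,0)$ and $(1,0,0,-1)$. Its isometries are transitive on primitive isotropic vectors. So finiteness of $\varphi$ requires an admissible vector
\[av+ce=(c+a,\,c,\,-c-a,\,-c).\]
Now $c^2\equiv1\pmod{224}$ means that $c\equiv\pm1$ modulo $7$ and modulo $16$, with independent signs. A suitable $c$ thus exists exactly under the stated congruences. These force $a$ to be even. Then $w_4(Y_a)=0$, the form of $Y_a$ is hyperbolic, and the required isometry exists. The value $4$ comes from Theorem \ref{compute}.
\end{proof}

\subsection{Topological bundles which cannot be smoothed}

The examples rest on Weiss' discovery \cite{W2} that rational Pontryagin classes of $\R^q$-bundles need not vanish above degree $2q$. Bundles whose fiber is a connected sum of products of spheres are central to his work too. We use two results, for even $q\geq6$.
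\begin{enumerate}
\item[(P1)] For every $i\geq 1$ there is $\alpha\in\pi_{4i}(B\Top(q))$ with $\langle p_i,\alpha\rangle\neq0$. This is \cite[Theorem A]{KK2}; it was proved for a range of pairs $(q,i)$ in \cite{W2}.
\item[(P2)] Let $G$ be a connected sum of copies of $S^{q/2}\times S^{q/2}$, and let $\mathcal B$ classify smooth $G$-bundles with a trivialized $q$-disk sub-bundle. In any given range of degrees, if the number of copies is large, then $H^*(\mathcal B;\Q)$ is generated by fiber integrals of monomials in the Euler and Pontryagin classes of the vertical tangent bundle \cite{GRW1,GRW2}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{nonsmooth}]
Write $m=4i$ and $n=m-q$. Morlet's isomorphism \cite[Essay V, 3.4]{KS}
\[\pi_{n-2}(\Diff(D^q))\cong\pi_{m-1}(\Top(q)/O(q))=\pi_m(B\Top(q),BO(q))\]
sends $g$ to the vertical tangent bundle of $E_g$, together with the topological trivialization given by Alexander's trick. Up to sign, this is the class of the vertical tangent microbundle of $\pi_g$ on the cone $R_g$, with its linear structure off $o$. Its image in the finite group $\pi_{m-1}(\Top/O)$ is the class of $\Sigma_g$. Let $g$ correspond to the image of the class $\alpha$ in (P1). After replacing $\alpha$ by a multiple, $\Sigma_g$ is the standard sphere.

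Use a disk $\Delta\subset G$, disjoint from the trivialized one, to turn $g$ into a $G$-bundle $E\to S^{n-1}$. This bundle is topologically trivial. Euler classes and rational Pontryagin classes depend only on the underlying microbundle, so all the fiber integrals of positive degree in (P2) vanish on $E$. With enough summands in $G$, the class of $E$ in $H_{n-1}(\mathcal B;\Q)$ is therefore zero.

Rational framed bordism is rational homology. Hence, after taking a further multiple of $\alpha$, the bundle $E$ extends over a compact connected stably framed manifold $N_0$ whose boundary is $S^{n-1}$ with the framing induced from $D^n$. The closed manifold $N=N_0\cup D^n$ is stably parallelizable. Fill in over $D^n$ with $\big((G\setminus\inte\Delta)\times D^n\big)\cup X_g$. Since $\Sigma_g$ is standard, the result is a closed oriented smooth manifold $M$. After flattening we have a smooth map $M\to N$ which is a topological bundle, and a submersion off one point $o$ of disk type.

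Let $\tau:M\to B\Top(q)$ classify the vertical tangent microbundle. As $N$ is stably parallelizable, $p_i(M)=\tau^*p_i$ rationally. Since $2i>q$, the class $p_i$ vanishes on $BO(q)$, so it lifts to $\overline p_i\in H^m(B\Top(q),BO(q);\Q)$. The map $\tau$ lifts to $BO(q)$ off $o$, and near $o$ it represents, up to sign, the image of $\alpha$ in $\pi_m(B\Top(q),BO(q))$. Evaluating $\tau^*\overline p_i\in H^m(M,M\setminus\{o\};\Q)$ gives
\[\langle p_i(M),[M]\rangle=\pm\langle p_i,\alpha\rangle\neq0 .\]

The tangent bundle of an $m$-manifold which fibers smoothly over $N$ is stably a vector bundle of rank $q$, so its class $p_i$ vanishes. By the topological invariance of rational Pontryagin classes \cite{Nov}, no such manifold is homeomorphic to $M$. In particular $\varphi(M,N)=1$.
\end{proof}

\end{document}
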